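\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Causal equations of state for directly interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bound $dp/d\epsilon\le1$ is proved for the exact quantum equation of state of particles with two-body repulsion, at every density and entropy. It holds whenever $V(0)\le2mc^2$, for a class of potentials that includes vector-meson exchange with monopole form factors. For bosons this condition is also necessary, and for fermions the factor 2 is the best one valid for all ranges of the force. A second bound uses the Pauli principle to treat fermions with more general potentials, including the point Yukawa potential. Examples show that a restriction on the shape of the potential is unavoidable.
\end{abstract}
\maketitle

\section{Introduction}

Equations of state for dense matter are often computed from a Hamiltonian in which particles act on one another instantaneously, so one must ask when the result respects the limiting speed of light. The customary test, in units with $\hbar=c=1$, is
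\begin{equation}
v_s^2=\left(\frac{dp}{d\epsilon}\right)_s\le1 .
\label{test}
\end{equation}
Here $p$ is the pressure, $\epsilon$ is the energy density including rest energy, and $s$ is the entropy per particle. We call an equation of state \emph{causal} if it passes this test at every number density $n$.

For two-body repulsion the test is delicate. In Zel'dovich's mean-field treatment of vector-meson exchange~\cite{Zel}, $\epsilon$ grows as $n^2$ and $v_s\to1$. The leading term therefore lies exactly on the boundary, and the corrections decide the outcome. Bludman and Ruderman~\cite{BR} found that classical models can fail the test when the self-energy of a particle exceeds its rest energy. Keister and Polyzou~\cite{KP} asked why nonrelativistic calculations so often pass it. Drawing on a study of two-body wave packets, they proposed four qualitative reasons: coincidence, the distance from close packing, the smoothness of the potential, and the Pauli principle. Later work has located violations in particular approximate equations of state and shown how to remove them by modifying the high-density part~\cite{CP}. There are also general bounds on sound and transport~\cite{Heller,Gav,HNR}, but these assume relativistic causality, which an instantaneous potential lacks. We know of no earlier proof of Eq.~(\ref{test}) at all densities for the exact three-dimensional quantum many-body problem with a finite-range force.

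This paper has three aims:
\begin{enumerate}
\item Prove Eq.~(\ref{test}) from an explicit condition on the potential, with no many-body approximation and no assumption about the phase of the system.
\item Show that the condition is sharp.
\item Determine what the Pauli principle and the shape of the potential contribute.
\end{enumerate}

Our main tool, the dilation of a trial state, is an old one. It gives the instantaneous bulk modulus of a fluid~\cite{ZM}, and it has been combined with concavity for Coulomb systems~\cite{NT}. Other exact bounds on elastic constants and ground-state energies appear in Refs.~\cite{CV,Ilin}. The new point is that, for suitable forces, the energy density of \emph{every} dilated state is concave in $n^2$, and this concavity is precisely Eq.~(\ref{test}). We first put the test in this form, then derive the general results, and finally turn to examples.

\section{Causality and Concavity}

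Consider $N$ bosons or fermions of mass $m$, with $q$ internal states, in a periodic cube of side $L$, so that $n=N/L^3$. The Hamiltonian is
\begin{equation}
H=\sum_i\omega({\bf p}_i)+U[V],
\end{equation}
where $\omega(k)$ is either $m+k^2/2m$ or $\sqrt{m^2+k^2}$, and
\begin{equation}
U[u]=\sum_{i<j}\sum_{{\bf z}\in\mathbb Z^3}u({\bf x}_i-{\bf x}_j+L{\bf z})
+\frac N2\sum_{{\bf z}\ne0}u(L{\bf z}).
\end{equation}
All potentials are radial and $O(r^{-3-\delta})$ at large $r$ for some $\delta>0$. The last term, which couples each particle to its own images, is then $o(N)$.

Write $\hat u(k)=\int d^3x\,e^{-i{\bf k}\cdot{\bf x}}u({\bf x})$. We call $u$ \emph{positive definite} if it is continuous, including at $r=0$, and $\hat u\ge0$. With $\rho_{\bf k}=\sum_ie^{-i{\bf k}\cdot{\bf x}_i}$, Poisson summation gives the familiar relations~\cite{Onsager}
\begin{equation}
U[u]=\frac1{2L^3}\sum_{\bf k}\hat u(k)|\rho_{\bf k}|^2-\frac N2u(0)
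\;\ge\;\frac{N^2}{2L^3}\hat u(0)-\frac N2u(0).
\label{poisson}
\end{equation}
Thus $V(0)/2$ acts as a self-energy, and we define the bare mass
\begin{equation}
m_0=m-\tfrac12V(0).
\end{equation}

The exact energy density is a minimum over $N$-particle density matrices $\Gamma$:
\begin{equation}
\epsilon_N(n,s)=L^{-3}\inf\{{\rm Tr}\,\Gamma H:\ -{\rm Tr}\,\Gamma\ln\Gamma\ge Ns\}.
\label{inf}
\end{equation}
The infimum is attained by a Gibbs state or by the uniform mixture of ground states. Cold matter has $s=0$. We write $\epsilon$ for the limit $N\to\infty$; see Ref.~\cite{Ruelle} for the standard theory. Our arguments apply to the limit along any sequence of $N$, so its uniqueness is not used.

At fixed $s$ the pressure is $p=n\epsilon'-\epsilon$, where the prime denotes $d/dn$. Define
\begin{equation}
{\cal D}f=f'-nf''=-4n^3\frac{d^2f}{d(n^2)^2}.
\end{equation}
Then
\begin{equation}
{\cal D}\epsilon=\frac{d(\epsilon-p)}{dn}=\frac{\epsilon+p}{n}\,(1-v_s^2).
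\label{D}
\end{equation}
\emph{Causality therefore means that $\epsilon$ is a concave function of $n^2$.} This form needs no differentiability and remains meaningful at phase transitions. More generally, ${\cal D}\epsilon\ge b(n)$ will mean that $\epsilon-B$ is concave in $n^2$, where ${\cal D}B=b$.

There is a useful necessary condition. For positive definite $V$, Eq.~(\ref{poisson}) gives
\begin{equation}
g(n):=\epsilon-\tfrac12\hat V(0)n^2\ge m_0n .
\label{g}
\end{equation}
If $\epsilon$ is causal, $g$ is concave in $n^2$. A concave function that decreases anywhere falls at least linearly thereafter, and Eq.~(\ref{g}) excludes a linear fall in $n^2$. Equation~(\ref{g}) also gives $\liminf_{n\to0}g\ge0$. Hence
\begin{equation}
\epsilon\ \hbox{causal}\quad\Longrightarrow\quad g\ \hbox{is nondecreasing and nonnegative}.
\label{nec}
\end{equation}
If $g(n_*)<0$, then $g/n^2$ must increase somewhere above $n_*$. Since $(g/n^2)'=(p-\epsilon)/n^3$, the pressure exceeds the energy density there.

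\section{The Self-Energy Condition}

\subsection{Sufficiency}

The class of forces we consider is defined by the shape condition
\begin{equation}
V\ \hbox{is positive definite, and}\ k^6\hat V(k)\ \hbox{is a concave function of}\ k^6 .
\label{shape}
\end{equation}
This class is closed under addition. It contains the exponential potential and vector-meson exchange with monopole form factors (Sec.~\ref{meson}).

\medskip\noindent
{\bf Result 1.} \emph{Let $V$ satisfy condition (\ref{shape}). For either statistics, either form of $\omega$, and all $n$ and $s$,
\begin{equation}
\frac{d(\epsilon-p)}{dn}\ge m_0 .
\label{R1}
\end{equation}
In particular, the equation of state is causal at every entropy if $V(0)\le2m$.}
\medskip

To see this, dilate the box to the unit cube. The dilation is unitary, so the set of states admitted in Eq.~(\ref{inf}) becomes independent of $n$. Let $\boldsymbol\pi_i$ and $\boldsymbol\kappa$ denote momenta and wave vectors on the unit cube. Since $1/L=(n/N)^{1/3}$, a fixed state $\Gamma$ of finite kinetic energy has energy density
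\begin{eqnarray}
\epsilon_\Gamma(n)&=&m_0n+\frac nN\sum_i\Big\langle\omega\big((n/N)^{1/3}\boldsymbol\pi_i\big)-m\Big\rangle\nonumber\\
&&+\frac{n^2}{2N^2}\sum_{\boldsymbol\kappa}\hat V\big((n/N)^{1/3}\kappa\big)\,\big\langle|\rho_{\boldsymbol\kappa}|^2\big\rangle .
\label{frozen}
\end{eqnarray}
The probability distributions in these expectation values do not depend on $n$.

The last term is a combination, with nonnegative weights, of functions $n^2\hat V(an^{1/3})$ with $a\ge0$. For $a=0$ such a function is linear in $n^2$. For $a>0$ it equals $a^{-6}k^6\hat V(k)$ with $k^6=a^6n^2$, and so it is concave in $n^2$ by condition (\ref{shape}).

The nonrelativistic kinetic term is proportional to $n^{5/3}$, which is concave in $n^2$. For relativistic kinematics we use the identity
\begin{equation}
{\cal D}\big[nf(an^{\pm1/3})\big]=\Big[f-\tfrac19(x\partial_x)^2f\Big]_{x=an^{\pm1/3}} .
\label{ident}
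\end{equation}
With $v=k/\omega$ it gives
\begin{equation}
{\cal D}[n\omega]=\omega\Big(1-\frac{2v^2-v^4}9\Big)\ge\omega\Big(1-\frac{v^2}2\Big)\ge\omega\sqrt{1-v^2}=m .
\end{equation}
Thus $n(\omega-m)$ is again concave in $n^2$.

It follows that $\epsilon_\Gamma-m_0n$ is concave in $n^2$ for every $\Gamma$. Infima and pointwise limits of concave functions are concave, so the same is true of $\epsilon_N-m_0n$ and of $\epsilon-m_0n$. This proves Eq.~(\ref{R1}).

The dilation does not act on internal labels, so the result also holds at fixed composition. One may also add an isovector force $V_1\,\boldsymbol\tau_i\cdot\boldsymbol\tau_j$ with $V_1$ satisfying condition (\ref{shape}). Its Fourier representation contains the positive operators $\sum_a\rho^{a\dagger}_{\bf k}\rho^a_{\bf k}$, where $\rho^a_{\bf k}$ is the isospin density, and the only change is $V(0)\to V(0)+3V_1(0)$.

\subsection{Necessity}

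\noindent
{\bf Result 2.} \emph{Let $V$ be positive definite with $V(0)>2m$. Then cold bosons are not causal, and they have $p>\epsilon$ at arbitrarily high densities. Cold fermions with the potential $V(r/R)$ are not causal, and have $p>\epsilon$ at some density, for all sufficiently large $R$.}
\medskip

Results 1 and 2 together show that, \emph{for bosons and potentials satisfying condition (\ref{shape}), the equation of state is causal at all entropies if and only if $V(0)\le2m$.} For fermions they show that no larger multiple of $m$ is sufficient for every range.

By the discussion following Eq.~(\ref{nec}), it is enough to find trial states with $g<0$. We may use the nonrelativistic $\omega$, since it is the larger of the two.

For bosons we show that
\begin{equation}
\lim_{n\to\infty}g(n)/n=m_0 .
\label{limit}
\end{equation}
This is the value expected from Bogoliubov theory, and the dense Bose gas has been studied rigorously in Refs.~\cite{Lieb,GS}. We include a short proof for completeness. By Eq.~(\ref{g}), only an upper bound is needed.

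Put all particles in one internal state. Divide the box into $K^3$ cubic cells of side $\ell=L/K$, with $\ell$ tending to a fixed value as $N\to\infty$, and suppose that $\bar M=n\ell^3>1$. Assign to cell $a$ an occupation number $M_a$, equal to $\lfloor\bar M\rfloor$ or $\lfloor\bar M\rfloor+1$, with $\sum_aM_a=N$. Let $f_0$ be the uniform probability density on configurations with these occupations, taken relative to the normalized measure $d^{3N}x/L^{3N}$. The functional ${\cal H}(f)=\int f\ln f\ge0$ has the value
\begin{equation}
{\cal H}(f_0)=\ln\frac{K^{3N}\prod_aM_a!}{N!}\le K^3\Big[2+\tfrac12\ln(\bar M+1)\Big].
\end{equation}
Here we used $N!\ge(N/e)^N$, $M!\le e\sqrt M(M/e)^M$, and
$\sum_aM_a\ln(M_a/\bar M)\le\sum_a(M_a-\bar M)^2/\bar M\le K^3$.

Now smooth this density by the heat flow, $f_t=e^{t\Delta}f_0$, and take the symmetric wave function $\psi=\sqrt{f_t}$. Its kinetic energy is $I(f_t)/8m$, where $I(f)=\int|\nabla f|^2/f$. Integration by parts gives de Bruijn's identity $d{\cal H}(f_t)/dt=-I(f_t)$~\cite{Stam}. Also, $I$ is convex and translation invariant, so it cannot increase under the flow. Therefore $tI(f_t)\le{\cal H}(f_0)$.

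For symmetric functions of position, the particles may be treated as independent, each uniform in its cell and then displaced by a Gaussian. Hence
\begin{equation}
\langle|\rho_{\bf k}|^2\rangle-N=|\langle\rho_{\bf k}\rangle|^2-N\phi({\bf k})^2,\qquad
\phi({\bf k})=e^{-tk^2}\prod_{j=1}^3\frac{\sin(k_j\ell/2)}{k_j\ell/2}.
\end{equation}
The mean density differs from $n$ by at most $\ell^{-3}$ at every point. Parseval's relation then gives $L^{-6}\sum_{{\bf k}\ne0}|\langle\rho_{\bf k}\rangle|^2\le\ell^{-6}$. Adding the kinetic and potential energies and letting $N\to\infty$, we obtain
\begin{equation}
g(n)\le n\Big[m-\frac12\int\!\frac{d^3k}{(2\pi)^3}\,\hat V\phi^2\Big]
+\frac{\max\hat V}{2\ell^6}+\frac{2+\frac12\ln(n\ell^3+1)}{8mt\ell^3}.
\label{bose}
\end{equation}
Divide by $n$ and let $n\to\infty$. Then let $\ell,t\to0$, so that the integral tends to $V(0)$. This proves Eq.~(\ref{limit}), and $g<0$ at all high densities when $m_0<0$.

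For fermions we use the filled Fermi sphere, with $n=qk_F^3/6\pi^2$ and $E_F=k_F^2/2m$. Its Hartree--Fock energy gives
\begin{equation}
g(n)\le n\Big[m+\tfrac35E_F-\frac12\int\!\frac{d^3k}{(2\pi)^3}\,\hat V(k)\,h(k/k_F)\Big],
\label{HF}
\end{equation}
where $h(z)=1-3z/4+z^3/16$ for $z\le2$ and $h=0$ otherwise. For the potential $V(r/R)$ choose $k_F=\sqrt{m/R}$. As $R\to\infty$ we have $E_F\to0$ and $k_FR\to\infty$, so the bracket tends to $m_0<0$. This completes the proof of Result 2.

\section{Beyond the Self-Energy Condition}

\subsection{Effect of the Pauli principle}

Result 1 used a property of all states. For fermions one can do better by using properties of the equilibrium state. From here on we take $\omega=m+k^2/2m$.

Suppose that $\hat V\ge0$, that $V$ is twice continuously differentiable for $r>0$, and that $V$, $r\partial_rV$ and $r^2\partial_r^2V$ are $O(1/r)$ at the origin and $O(r^{-3-\delta})$ at infinity. Define
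\begin{equation}
W=V-\tfrac19(r\partial_r)^2V,\qquad
\hat W=-\tfrac19\,k\partial_k\,(6+k\partial_k)\hat V .
\label{W}
\end{equation}
Note that $\hat W(0)=0$. Since ${\cal D}[n^2\hat V(an^{1/3})]=n\hat W(an^{1/3})$, the concavity in condition (\ref{shape}) amounts to $\hat W\ge0$. This requirement can now be relaxed.

\medskip\noindent
{\bf Result 3.} \emph{Suppose that $W+\lambda V=Z+Y$, where $\lambda\ge0$, $Z$ is positive definite, and $Y(r)\ge0$. Then for fermions, at every entropy,
\begin{equation}
\frac{d(\epsilon-p)}{dn}\ge m+\tfrac13E_F-\tfrac12Z(0)-\tfrac12n\hat Y(0).
\label{R3}
\end{equation}
The decomposition may vary with $n$, provided that $\lambda$, $Z(0)$ and $\hat Y(0)$ vary continuously.}
\medskip

To derive this, fix $N$ and $n$, let $\Gamma$ attain the infimum in Eq.~(\ref{inf}), and dilate it as before. The function $\epsilon_\Gamma$ lies above $\epsilon_N$ and touches it at the chosen density. Hardy's inequality controls the $1/r$ singularities by the kinetic energy. Thus $\epsilon_N$ is continuous, and $\epsilon_\Gamma$ is twice continuously differentiable. Applying Eq.~(\ref{ident}) in position space gives, at the chosen density,
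\begin{equation}
n{\cal D}\epsilon_\Gamma=mn+\tfrac59\tau+L^{-3}\langle U[W]\rangle_\Gamma ,
\label{second}
\end{equation}
where $\tau$ is the kinetic energy density, excluding rest energy. The Pauli principle gives $\tau\ge\frac35nE_F-o(1)$ as $N\to\infty$.

Let $\Gamma_0$ attain the infimum for the free gas with the same $N$, $n$ and $s$. Then $\Gamma$ has at least the kinetic energy of $\Gamma_0$, and at most its total energy. Its potential energy is therefore at most that of $\Gamma_0$. But $\Gamma_0$ is a mixture of plane-wave determinants, whose exchange energies are nonpositive because $\hat V\ge0$. Hence
\begin{equation}
L^{-3}\langle U[V]\rangle_\Gamma\le\tfrac12\hat V(0)n^2+o(1).
\end{equation}
Now write $U[W]=U[Z]+U[Y]-\lambda U[V]$. We have $U[Y]\ge0$, Eq.~(\ref{poisson}) applies to $Z$, and $\hat Z(0)=\lambda\hat V(0)-\hat Y(0)$. The terms in $\lambda\hat V(0)$ cancel, leaving
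\begin{equation}
L^{-3}\langle U[W]\rangle_\Gamma\ge-\tfrac12nZ(0)-\tfrac12n^2\hat Y(0)-o(1).
\end{equation}
Thus ${\cal D}\epsilon_\Gamma\ge b(n)-o(1)$, where $b(n)$ is the right side of Eq.~(\ref{R3}). The errors come only from the image term and the discreteness of the Fermi sphere, and they are uniform on compact intervals of positive densities.

Fix such an interval and $\eta>0$, and let ${\cal D}B=b-\eta$. For large $N$, the continuous function $\epsilon_N-B$ is touched from above at each point by a function whose second derivative in $n^2$ is strictly negative there. It must therefore be concave in $n^2$. If it were not, subtracting a chord would produce an interior minimum, and the touching function would have a minimum at the same point. Letting $N\to\infty$ and then $\eta\to0$ proves Eq.~(\ref{R3}).

The simplest application is to a positive definite $V$ with $W$ continuous, $W(0)=V(0)$, and $\hat W\ge-\lambda\hat V$. Taking $Y=0$ gives
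\begin{equation}
\frac{d(\epsilon-p)}{dn}\ge m+\tfrac13E_F-\tfrac12(1+\lambda)V(0).
\label{pauli}
\end{equation}
Such fermionic matter is causal if $V(0)\le2m/(1+\lambda)$. At any strength of the force, it satisfies Eq.~(\ref{test}) once $E_F\ge\frac32(1+\lambda)V(0)-3m$. Bosons with $m_0<0$, by contrast, have $p>\epsilon$ at arbitrarily high densities.

\subsection{Examples}

\subsubsection{Meson exchange with form factors}
\label{meson}

Let $y=k^2$ and $\gamma=-y\,\partial_y\ln\hat V$. Equation~(\ref{W}) becomes
\begin{equation}
\hat W=\tfrac49\big[\gamma(3-\gamma)+y\,\partial_y\gamma\big]\hat V .
\label{gamma}
\end{equation}
Consider $\hat V=C\prod_{j=1}^P(y+a_j)^{-1}$ with $C>0$, $a_j>0$ and $P\ge2$. Then $V$ is a smooth function of $r\ge0$, so $W(0)=V(0)$. With $\theta_j=y/(y+a_j)$ we have
\begin{equation}
\gamma=\sum_j\theta_j\in[0,P],\qquad y\,\partial_y\gamma=\sum_j\theta_j(1-\theta_j)\ge0 .
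\end{equation}
Condition (\ref{shape}) therefore holds for $P=2$ and $P=3$. The first case includes the exponential potential. The second includes static vector-meson exchange with a monopole form factor at each vertex:
\begin{equation}
\hat V=\frac{4\pi\alpha}{k^2+\mu^2}\Big(\frac{\Lambda^2-\mu^2}{\Lambda^2+k^2}\Big)^2,\qquad
V(0)=\frac{\alpha(\Lambda-\mu)^2}{2\Lambda}.
\end{equation}
The exact equation of state is thus causal for
\begin{equation}
\alpha\le\frac{4m\Lambda}{(\Lambda-\mu)^2}.
\end{equation}
With $m=939$~MeV and $\mu=783$~MeV, this allows $\alpha\le10.9$ for $\Lambda=1.5$~GeV and $\alpha\le18.2$ for $\Lambda=1.3$~GeV. These values are comparable to the $\omega$ couplings of meson-exchange models~\cite{Mach}.

For $P>3$, Eq.~(\ref{pauli}) applies with $\lambda=4P(P-3)/9$. Fermions with dipole form factors ($P=5$) are therefore causal if $V(0)\le18m/49$.

Some attraction can also be included. Take
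\begin{equation}
\hat V=4\pi\Big[\frac{\alpha_v}{y+\mu_v^2}-\frac{\alpha_s}{y+\mu_s^2}\Big]\frac{\Lambda^4}{(y+\Lambda^2)^2},
\qquad \mu_s<\mu_v,\quad 0<\frac{\alpha_s}{\mu_s^2}<\frac{\alpha_v}{\mu_v^2}.
\end{equation}
This is the $P=4$ form multiplied by $y+a$ with $a>0$. Set $\Theta=\sum_j\theta_j\in[0,4]$ and $\theta=y/(y+a)\in[0,1]$. The bracket in Eq.~(\ref{gamma}) is at least $\Theta(3-\Theta)+\theta(2\Theta-4)$. This expression is linear in $\theta$ and is at least $-4$ at both endpoints. We may therefore take $\lambda=16/9$, and fermions are causal if $V(0)\le18m/25$.

\subsubsection{Point Yukawa potential}

The static potential of Zel'dovich's model is $V=\alpha e^{-\mu r}/r$, for which the self-energy is infinite. The criterion (\ref{nec}) still applies. Indeed $\epsilon\ge mn$, and comparison with the positive definite potential $\alpha(e^{-\mu r}-e^{-Mr})/r\le V$ for large $M$ gives $\liminf_{n\to\infty}g/n^2\ge0$. The trial energies (\ref{bose}) and (\ref{HF}) also remain valid.

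For bosons, the integral in Eq.~(\ref{bose}) diverges as $\ell,t\to0$. The cold Bose gas is therefore non-causal for every $\alpha>0$.

Fermions behave differently. Equation~(\ref{W}) gives
\begin{equation}
W=\tfrac89(V-Q),\qquad Q=\frac{\alpha\mu}8(1+\mu r)e^{-\mu r},\qquad
\hat Q=\frac{4\pi\alpha\mu^4}{(k^2+\mu^2)^3}.
\end{equation}
For $\beta>0$ let $M^2=\mu^2+\beta^2$, and choose
\begin{equation}
\lambda=\frac{8\mu^2}{9\beta^2},\qquad Y=\frac{8M^2}{9\beta^2}\,\frac{\alpha e^{-Mr}}r .
\end{equation}
Then $Z=W+\lambda V-Y$ is continuous, with
\begin{eqnarray}
\hat Z&=&\frac{32\pi\alpha}9\Big[\frac{M^2}{(k^2+\mu^2)(k^2+M^2)}-\frac{\mu^4}{(k^2+\mu^2)^3}\Big]\ge0,\nonumber\\
Z(0)&=&\frac{8\alpha}9\Big[\frac{M^2}{M+\mu}-\frac\mu8\Big]\le\frac{8\alpha}9\Big[\beta+\frac{3\mu}8\Big],
\qquad \hat Y(0)=\frac{32\pi\alpha}{9\beta^2}.
\end{eqnarray}
With $\beta^3=8\pi n$, Result 3 becomes
\begin{equation}
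\frac{d(\epsilon-p)}{dn}\ge m-\frac{\alpha\mu}6+\frac{k_F^2}{6m}-\frac{4\alpha}3\Big(\frac q{6\pi}\Big)^{1/3}k_F .
\end{equation}
The right side is positive at high density for every $\alpha$. Zel'dovich's conclusion that $v_s<1$ in this limit thus survives all exchange and correlation corrections. Minimizing over $k_F$ shows that the equation of state is causal at every entropy if
\begin{equation}
\frac83\Big(\frac q{6\pi}\Big)^{2/3}\alpha^2+\frac{\alpha\mu}{6m}\le1 .
\label{weak}
\end{equation}

In the other direction, $0\le h\le1$ and $\int_0^2h\,dz=3/4$, so Eq.~(\ref{HF}) gives
\begin{equation}
\frac gn\le m+\frac{3k_F^2}{10m}-\frac{3\alpha k_F}{4\pi}+\frac{\alpha\mu}2 .
\end{equation}
Taking $k_F=5\alpha m/4\pi$, we find that cold fermions are non-causal if
\begin{equation}
\frac{15\alpha^2}{32\pi^2}>1+\frac{\alpha\mu}{2m}.
\label{strong}
\end{equation}
For $q=2$ and $\mu/m\to0$, Eqs.~(\ref{weak}) and (\ref{strong}) place the onset of non-causal behavior between $\alpha=1.29$ and $\alpha=4.59$. The second bound is a statement about the model only, since it uses $k_F>m$.

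\subsubsection{Rapidly falling form factors}

The power $k^6$ in condition (\ref{shape}) marks a real boundary. Let $V=2m\,u(r/R)$, where $u\ge0$ is positive definite, $u(0)=1$, and $k^6\hat u(k)\to0$ at large $k$. Gaussian potentials and dipole form factors are examples. Although $m_0=0$, cold matter of either statistics is non-causal for large $R$.

To see this, put $\nu=nR^3$ and $G(\nu)=R^3g/m$. Since $V\ge0$, we have $G\ge\nu-\hat u(0)\nu^2$. At $\nu_1=1/(2\hat u(0))$ this gives $G(\nu_1)\ge1/(4\hat u(0))$.

At a higher density $\nu_2=\ell^{-3}$, place the particles in disjoint wave packets of radius $\eta R$ on a cubic lattice of spacing $\ell R$. If $N$ is not a cube, leave $o(N)$ sites empty, which cannot raise the energy. Poisson summation gives
\begin{equation}
G(\nu_2)\le\ell^{-6}\sum_{{\bf z}\ne0}\hat u(2\pi|{\bf z}|/\ell)+e(\eta)+\frac{C\nu_2}{(m\eta R)^2},
\end{equation}
where $C$ is a constant and $e(\eta)\to0$ as $\eta\to0$ at fixed $\ell$. The first term tends to zero with $\ell$, because $k^6\hat u\to0$ and $\sum|{\bf z}|^{-6}$ converges. Choosing $\ell$, then $\eta$, and then $R$, we obtain $G(\nu_2)<G(\nu_1)$ with $\nu_2>\nu_1$. This contradicts Eq.~(\ref{nec}).

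The inequality is strict, so it persists for $V(0)$ slightly below $2m$. A positive bare mass therefore does not ensure causality without a condition on the shape.

\subsubsection{Potential barrier}

Finally, let $V=V_0>0$ for $r<R$ and $V=0$ otherwise. This is the three-dimensional version of the barrier studied in Ref.~\cite{KP}. However small $V_0/m$ may be, the largest sound speed of cold matter grows without bound as $R\to\infty$.

Let $\nu_c$ be the supremum of the densities of configurations with a cubic period and minimum separation at least 1. Starting from any configuration in the box, remove one member of an overlapping pair, and repeat until no overlap remains. Each removal lowers the potential energy by at least $V_0$, and at most $\nu_cL^3/R^3$ particles are left. With $\nu=nR^3$, this shows that
\begin{equation}
R^3\epsilon\ge F(\nu):=m\nu+V_0\max(\nu-\nu_c,0).
\end{equation}
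For $\nu<\nu_c$, the particles can be placed in wave packets on a periodic packing with room to spare, so that they do not interact. This gives $R^3\epsilon\le F(\nu)+C_\nu/(mR^2)$.

For any constant $A>0$, the bound $v_s^2\le A$ means that $\epsilon$ is concave in $n^{1+A}$. But $F$ has an upward kink at $\nu_c$. We can therefore choose $\nu_1<\nu_2<\nu_c<\nu_3$ so that $F(\nu_2)$ lies strictly below the chord from $\nu_1$ to $\nu_3$ in the variable $\nu^{1+A}$. Use the lower bound at $\nu_1$ and $\nu_3$, and the upper bound at $\nu_2$. For large $R$, the function $R^3\epsilon$ then also lies below its chord, and $v_s^2\le A$ fails.

\section{Conclusions}

For potentials satisfying condition (\ref{shape}), the exact equation of state obeys $d(\epsilon-p)/dn\ge m-V(0)/2$. The self-energy comparison that Bludman and Ruderman identified as a source of violations in classical models is thereby a sufficient condition for causality in the quantum problem, and for bosons a necessary and sufficient one.

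The four explanations proposed by Keister and Polyzou can now be made precise:
\begin{itemize}
\item Coincidence is not needed for these forces. Causality follows from the variational principle and the shape of the potential.
\item Close packing sets no limit for these forces, since the bound holds at all densities. For a barrier of long range it produces arbitrarily large sound speeds.
\item Smoothness alone is not the relevant property. A sharp edge can destroy causality, but so can a Gaussian with positive bare mass.
\item The Pauli principle adds $E_F/3$ to the bound. For the fermionic meson-exchange models above, it confines any violation below an explicit density. It also makes the weakly coupled point Yukawa gas causal, although the corresponding Bose gas never is.
\end{itemize}

These results concern the thermodynamic criterion (\ref{test}). They do not remove the violation of Einstein causality over the range of a direct interaction discussed in Ref.~\cite{KP}, and the Hamiltonians used here are not Poincar\'e invariant. We have not treated tensor forces, three-body forces, or potentials with $\hat V(0)<0$, so complete nuclear Hamiltonians lie outside our results. For fermions at a fixed range of the force, the critical coupling has been bounded but not determined.

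\end{document}
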